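\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A degree count for unmixed clutters]
{A degree count for unmixed clutters with a perfect matching of
K\"onig type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be the edge ideal of a clutter that has a perfect matching of
K\"onig type. Morey, Reyes and Villarreal proved that unmixedness of
the clutter is equivalent to each of four conditions, two on pairs of
edges and two on colon ideals. We prove their theorem by a single
cycle of implications, with no auxiliary lemma and no division into
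cases. A count of degrees leads directly from unmixedness to the
condition on $I^2$, and the other three conditions are successive
special cases of that one. For a mixed clutter the same argument
identifies the minimal vertex covers that are too large. We also give
short proofs of the accompanying shellability results.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{x_1,\ldots,x_n\}$. A {\it clutter\/} $\mathcal{C}$ on $X$ is
a collection of nonempty, pairwise incomparable subsets of $X$, its
{\it edges}. A set of vertices is {\it independent\/} if it contains
no edge, and it is a {\it vertex cover\/} if it meets every edge. Thus
the vertex covers are the complements of the independent sets. The
independent sets form a simplicial complex $\Delta_\mathcal{C}$. One
calls $\mathcal{C}$ {\it unmixed\/} when its minimal vertex covers are
all of one size, that is, when $\Delta_\mathcal{C}$ is pure.

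Fix a field $K$ and put $R=K[x_1,\ldots,x_n]$. For $T\subset X$ we
write $x_T=\prod_{x\in T}x$. The {\it edge ideal\/} $I=I(\mathcal{C})$
is generated by the monomials $x_e$, with $e$ an edge. A monomial $m$
belongs to $I$ exactly when its {\it support\/} ${\rm supp}(m)$, the
set of variables dividing it, contains an edge. For an ideal $L$ and a
monomial $u$ we set $(L\colon u)=\{f\in R\mid fu\in L\}$; this is a
monomial ideal whenever $L$ is. Edges $e_1,\ldots,e_g$ that partition
$X$ form a {\it perfect matching}. The matching is of {\it K\"onig
type\/} if $g$ is the least size of a vertex cover, or equivalently
the height of $I$.

Our purpose is to simplify the proof of the main theorem of Morey,
Reyes and Villarreal \cite[Theorem~2.9]{MRV}. It extends to clutters
the criteria known for bipartite graphs \cite{ravindra,unmixed} and
for very well covered graphs \cite{favaron}.

\medskip

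\noindent{\bf Theorem~\ref{main}.} If $e_1,\ldots,e_g$ is a perfect
matching of $\mathcal{C}$ of K\"onig type, then the five statements
below are equivalent. In (b), (c) and (d), $e\neq e'$ are arbitrary
edges and $1\leq i\leq g$ is arbitrary.
\begin{itemize}
\item[(a)] $\mathcal{C}$ is unmixed.
\item[(b)] If $x\in e\cap e_i$, $y\in e'\cap e_i$ and $x\neq y$, then
some edge lies in $(e\setminus\{x\})\cup(e'\setminus\{y\})$.
\item[(c)] If $T\subset e_i$ and $x_T$ divides $x_ex_{e'}$, then some
edge lies in ${\rm supp}(x_ex_{e'}/x_T)$.
\item[(d)] $(x_ex_{e'}\colon x_{e_i})\subset I$.
\item[(e)] $I=(I^2\colon x_{e_1})+\cdots+(I^2\colon x_{e_g})$.
\end{itemize}

\medskip

The only earlier proof of the full statement that we know is the
original one. It has seven implications, and most of its work goes
into the chain (a) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$
(e). The first link distinguishes cases according to the position of
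$T$, splits $T$ between $e$ and $e'$, and finds a vertex of a cover in
each part. The second factors a monomial along a maximal $T$. The
third treats the squares $x_e^2$ separately.

In Section~\ref{unmixed-section} we replace this entire chain by one
observation. A monomial $m\notin I$ avoids some minimal vertex cover
$C$. If $\mathcal{C}$ is unmixed, then $mx_{e_i}$ has degree one in
the variables of $C$, which is too small for a monomial of $I^2$. This
is (a) $\Rightarrow$ (e). What remains are the four easy implications
of \cite{MRV}, which we keep. Since the argument looks at one cover at
a time, it also applies to mixed clutters (Proposition~\ref{mixed}).

The count itself has been used before. H\`a and Morey apply it to
symbolic powers in their work on normally torsion-free ideals
\cite[proofs of Proposition~3.8 and Corollary~3.11]{HM}, and our step
(a) $\Rightarrow$ (e) is in substance their computation for the second
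power. Our point is that it makes the three laborious implications of
\cite{MRV} unnecessary. The equivalence of (a) and (b) alone is
closely related to the test of Boros, Gurvich and Hammer \cite{BGH}
for a set to lie in a minimal vertex cover, applied to sets of size
two; see also Eiter's exact transversal hypergraphs \cite{eiter}.

Section~\ref{shellable-section} is not needed for Theorem~\ref{main}.
There we recover the shellability results that accompany it in
\cite[Theorems~2.8 and 2.16, Corollary~2.19]{MRV}, without following
the matching through contractions as is done there. These results are
now special cases of more general ones, which we indicate as we go.

\section{Unmixed clutters with a perfect matching}\label{unmixed-section}

\noindent{\it Notation.\/} For $C\subset X$ and a monomial
$m=x_1^{a_1}\cdots x_n^{a_n}$, let $\deg_C(m)=\sum_{x_j\in C}a_j$.

\begin{theorem}[{\cite[Theorem~2.9]{MRV}}]\label{main}
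If $e_1,\ldots,e_g$ is a perfect matching of $\mathcal{C}$ of K\"onig
type, then the five statements below are equivalent. In {\rm(b)},
{\rm(c)} and {\rm(d)}, $e\neq e'$ are arbitrary edges and
$1\leq i\leq g$ is arbitrary.
\begin{itemize}
\item[(a)] $\mathcal{C}$ is unmixed.
\item[(b)] If $x\in e\cap e_i$, $y\in e'\cap e_i$ and $x\neq y$, then
some edge lies in $(e\setminus\{x\})\cup(e'\setminus\{y\})$.
\item[(c)] If $T\subset e_i$ and $x_T$ divides $x_ex_{e'}$, then some
edge lies in ${\rm supp}(x_ex_{e'}/x_T)$.
\item[(d)] $(x_ex_{e'}\colon x_{e_i})\subset I$.
\item[(e)] $I=(I^2\colon x_{e_1})+\cdots+(I^2\colon x_{e_g})$.
\end{itemize}
\end{theorem}

\begin{proof}
The size of a vertex cover $C$ is the sum of the $g$ positive integers
$|C\cap e_i|$, and the smallest covers have size $g$. So (a) means
that
\begin{equation}\label{once}
|C\cap e_i|=1\quad\mbox{for every minimal vertex cover $C$ and every
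$i$.}
\end{equation}

(a) $\Rightarrow$ (e): We show that $(I^2\colon x_{e_i})=I$ for each
$i$. The left side contains $I$ because $x_{e_i}\in I$. Let $m$ be a
monomial not in $I$. Then ${\rm supp}(m)$ is independent, so its
complement contains a minimal vertex cover $C$. By Eq.~(\ref{once}),
$\deg_C(mx_{e_i})=1$. But $C$ meets every edge, so every monomial of
$I^2$ has $\deg_C\geq 2$. Hence $mx_{e_i}\notin I^2$.

(e) $\Rightarrow$ (d): One has
$(x_ex_{e'}\colon x_{e_i})\subset(I^2\colon x_{e_i})\subset I$.

(d) $\Rightarrow$ (c): As $x_T$ divides $x_{e_i}$, one has
$x_ex_{e'}/x_T\in(x_ex_{e'}\colon x_{e_i})\subset I$.

(c) $\Rightarrow$ (b): Take $T=\{x,y\}$. The support of
$(x_e/x)(x_{e'}/y)$ is $(e\setminus\{x\})\cup(e'\setminus\{y\})$.

(b) $\Rightarrow$ (a): Suppose that a minimal vertex cover $C$
contains distinct vertices $x,y$ of some $e_i$. By minimality there
are edges $e,e'$ with $e\cap C=\{x\}$ and $e'\cap C=\{y\}$. Then
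$e\neq e'$, and $(e\setminus\{x\})\cup(e'\setminus\{y\})$ misses $C$,
so it contains no edge. This contradicts (b), and Eq.~(\ref{once})
follows.
\end{proof}

\begin{remark}\label{automatic}
The passage from (e) through (d), (c) and (b) to Eq.~(\ref{once})
does not use that the matching is of K\"onig type. Hence a perfect
matching satisfying any of (b)--(e) is automatically of K\"onig type,
and $\mathcal{C}$ is then unmixed. For graphs compare
\cite[Remark~5.7]{MGRV}.
\end{remark}

When (e) fails, the ideal on its right side shows which covers are
responsible. Here we use the standard decomposition $I=\bigcap_C(C)$,
where $C$ runs over the minimal vertex covers and $(C)$ is the prime
ideal generated by $C$.

\begin{proposition}\label{mixed}
Let $e_1,\ldots,e_g$ be any perfect matching of $\mathcal{C}$ and put
$J=\sum_{i=1}^g(I^2\colon x_{e_i})$. A minimal vertex cover $C$ has
$g$ elements if and only if $J\subset(C)$. Consequently
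$$
(I\colon J)=\bigcap_{|C|>g}(C),
$$
where $C$ runs over minimal vertex covers and an empty intersection
is $R$.
\end{proposition}

\begin{proof}
If $|C|=g$, then $C$ meets each $e_i$ once. For a monomial
$m\notin(C)$ we get $\deg_C(mx_{e_i})=1$, so $mx_{e_i}\notin I^2$.
Thus $J\subset(C)$. If $|C|>g$, then $C$ contains two vertices $x,y$
of some $e_i$. With $e,e'$ chosen as in (b) $\Rightarrow$ (a), the
monomial $(x_e/x)(x_{e'}/y)$ lies in $J$ and not in $(C)$. The formula
follows because $((C)\colon J)$ is $R$ when $J\subset(C)$ and is $(C)$
otherwise.
\end{proof}

\begin{example}
Take the path with edge ideal
$I=(x_1x_2,\,x_2x_3,\,x_3x_4,\,x_4x_5,\,x_5x_6)$ and its perfect
matching $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{x_5,x_6\}$. Then
$J=I+(x_2x_5)$ and $(I\colon J)=(x_1,x_3,x_4,x_6)$. So
$\{x_1,x_3,x_4,x_6\}$ is the only minimal vertex cover with more than
three elements.
\end{example}

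A clutter has the {\it K\"onig property\/} if it has $g$ pairwise
disjoint edges, where $g$ is the least size of a vertex cover. A
vertex is {\it isolated\/} if it lies in no edge.

\begin{corollary}[{\cite[Corollary~2.11]{MRV}}]\label{konig}
A clutter with the K\"onig property and no isolated vertices is
unmixed if and only if it has a perfect matching of K\"onig type
satisfying Theorem~\ref{main}{\rm(b)}.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, we only have to see that in an unmixed clutter
the $g$ disjoint edges $e_1,\ldots,e_g$ exhaust $X$. Given a vertex
$x$, choose an edge $e$ containing it. The independent set
$e\setminus\{x\}$ misses some minimal vertex cover $C$, and then
$x\in C$. As $C$ has $g$ elements and meets each $e_i$, it is
contained in $e_1\cup\cdots\cup e_g$.
\end{proof}

\section{Free vertices, the ordering property and
shellability}\label{shellable-section}

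\begin{definition}[\cite{BW}]
A list of facets is a {\it shelling\/} if, whenever $F$ precedes $G$,
some $F'$ preceding $G$ satisfies $G\setminus F'=\{v\}$ for a vertex
$v\notin F$. A complex is {\it shellable\/} if all its facets can be
arranged in a shelling.
\end{definition}

A vertex is {\it free\/} if it lies in exactly one edge. For an
independent set $A$, let $\mathcal{C}/A$ be the clutter of minimal
sets of the form $e\setminus A$, with $e$ an edge of $\mathcal{C}$. A
set containing $A$ is independent in $\mathcal{C}$ if and only if it
contains no edge of $\mathcal{C}/A$. Let $\mathcal{C}_A$ be obtained
from $\mathcal{C}/A$ by discarding the edges of size one. Each
$\mathcal{C}_A$ is a c-minor of $\mathcal{C}$ in the sense of
\cite{MRV}, so the next result contains \cite[Theorem~2.8]{MRV}. The
division of the facets into two lists comes from \cite{MRV,VTV}. That
neither a matching nor unmixedness is needed is known from a more
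general theorem of Woodroofe \cite[Corollary~5.3]{woodroofe}.

\begin{theorem}\label{free}
If every $\mathcal{C}_A$ that has an edge has a free vertex, then
$\Delta_\mathcal{C}$ is shellable.
\end{theorem}

\begin{proof}
We show by descending induction on $|A|$ that the facets containing an
independent set $A$ can be arranged in a shelling. If $\mathcal{C}_A$
has no edge, there is only one such facet. Otherwise let $z$ be a free
vertex of $\mathcal{C}_A$ and let $f$ be its edge. No other edge of
$\mathcal{C}/A$ contains $z$. Hence, for independent $B\supset A$,
\begin{equation}\label{add}
B\cup\{z\}\mbox{ is independent}\iff f\setminus\{z\}\not\subset B.
\end{equation}
So each facet containing $A$ contains exactly one of $A\cup\{z\}$ and
$A\cup(f\setminus\{z\})$. Both sets are independent and larger than
$A$. Take a shelling of the facets containing the first, and follow it
by a shelling of those containing the second.

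Let $F$ be in the first list and $G$ in the second. Choose
$v\in f\setminus F$, so that $v\in G\setminus A$. By Eq.~(\ref{add}),
the set $(G\setminus\{v\})\cup\{z\}$ lies in a facet $F'$ of the first
list. Since $G\not\subset F'$, we have $G\setminus F'=\{v\}$.
\end{proof}

A perfect matching $e_1,\ldots,e_g$ has the {\it ordering property\/}
if, for each $i$, the sets $f\cap e_i$ with $f$ an edge form a chain
under inclusion. In that case $I$ is the polarization of an Artinian
monomial ideal, and the complexes of such ideals are known to be
shellable; see \cite{murai} and \cite[Theorem~3.16]{FKRS}. A shelling
can be written down directly.

\begin{theorem}[{\cite[Theorem~2.16]{MRV}}]\label{ordering}
If a perfect matching $e_1,\ldots,e_g$ of $\mathcal{C}$ has the
ordering property, then each $e_i$ contains a free vertex and
$\Delta_\mathcal{C}$ is pure and shellable.
\end{theorem}

\begin{proof}
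Let $E(x)$ be the set of edges containing $x$. For $x,y\in e_i$, the
ordering property makes $E(x)$ and $E(y)$ comparable. Label the
vertices so that $|E(x_1)|\geq\cdots\geq|E(x_n)|$. Then
\begin{equation}\label{nested}
E(x_k)\subset E(x_j)\quad\mbox{whenever $x_j,x_k\in e_i$ and $j<k$.}
\end{equation}
An edge through the last vertex of $e_i$ contains $e_i$, so that
vertex is free. By Eq.~(\ref{nested}), no minimal vertex cover
contains two vertices of $e_i$. Hence the minimal vertex covers are
precisely the covers of size $g$, and $\Delta_\mathcal{C}$ is pure.

List these covers by increasing sum of indices, breaking ties
arbitrarily. If $C$ precedes $D$, then for some $i$ we have
$C\cap e_i=\{x_j\}$ and $D\cap e_i=\{x_k\}$ with $j<k$. By
Eq.~(\ref{nested}), $D'=(D\setminus\{x_k\})\cup\{x_j\}$ is a cover of
size $g$. It precedes $D$, and $D'\setminus D=\{x_j\}\subset C$.
Passing to complements gives a shelling.
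\end{proof}

A {\it cycle of length\/} $r\geq3$ consists of $r$ vertices and $r$
edges such that each of these vertices lies in exactly two of these
edges and each of these edges contains exactly two of these vertices.

\begin{corollary}[{\cite[Corollary~2.19]{MRV}}]
Suppose that $\mathcal{C}$ has the K\"onig property, no isolated
vertices, and no cycle of length $3$ or $4$. Then these statements are
equivalent\/{\rm:}
\begin{itemize}
\item[(a)] $\mathcal{C}$ is unmixed.
\item[(b)] $\mathcal{C}$ has a perfect matching of K\"onig type with
the ordering property and with a free vertex in each of its edges.
\item[(c)] $R/I$ is Cohen-Macaulay.
\item[(d)] $\Delta_\mathcal{C}$ is pure and shellable.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{ordering} gives (b) $\Rightarrow$ (d). Pure shellable
complexes are Cohen-Macaulay and Cohen-Macaulay complexes are pure
\cite[Section~5.1]{BH}, so (d) $\Rightarrow$ (c) $\Rightarrow$ (a).

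(a) $\Rightarrow$ (b): Take the matching of Corollary~\ref{konig}. By
Theorem~\ref{ordering} only the ordering property needs proof, and
here we follow \cite[Theorem~2.12]{MRV}. If it fails, there are edges
$f,f'$ and vertices $x\in f\setminus f'$, $y\in f'\setminus f$ of some
$e_i$. Theorem~\ref{main}(b) gives an edge
$h\subset(f\cup f')\setminus\{x,y\}$, which differs from $e_i$, $f$
and $f'$. Choose $u\in h\setminus e_i$; by symmetry let $u\in f$.
Choose also $v\in h\setminus f$, so that $v\in f'$. If $u\in f'$, then
$x,u,y$ and $e_i,f,f'$ form a cycle. If $v\in e_i$, then $x,u,v$ and
$e_i,f,h$ form a cycle. If neither holds, then $x,u,v,y$ and
$e_i,f,h,f'$ form a cycle. Each case contradicts the hypothesis.
\end{proof}

\end{document}
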